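# The exact singularities of DF-symmetric Dotsenko–Fateev integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sussman showed that many apparent singularities of a Dotsenko–Fateev integral disappear when the inserted Laurent polynomial is DF-symmetric. That theorem concerns a fixed coupling and leaves an unknown entire factor. We prove that the integral is an explicit product of gamma functions times a polynomial, jointly in the exponents and the coupling. We evaluate it in closed form on super-Jack polynomials. We also show that the description of the poles, which is optimal, extends to smooth insertions. Along the way, we prove that the Hilbert series of the algebra of DF-symmetric polynomials is the same at every coupling.

## 1. Introduction

Fix $n,m\in\mathbb N$, put $N=n+m$, and write $z=(x_1,\dots,x_n,y_1,\dots,y_m)$. The subject of this paper is the integral

$$
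I[F]=\int_{[0,1]^N}FW\,dz,\qquad W=\prod_{i=1}^N z_i^{\alpha_i}(1-z_i)^{\beta_i}\prod_{i<l}(z_l-z_i+\mathrm i0)^{2\gamma_{il}}. \tag{1.1}
$$

The insertion $F$ will lie in one of the Fréchet spaces $\mathcal E_K$, $K\in\mathbb N$, or in the ring $\mathcal R\subset\bigcup_K\mathcal E_K$, where

$$
\mathcal E_K=\prod_i\big(z_i(1-z_i)\big)^{-K}C^\infty([0,1]^N),\qquad \mathcal R=\mathbb C\big[z_i,\,z_i^{-1},\,(1-z_i)^{-1}:1\le i\le N\big].
$$

The integral converges when all exponents have large real part, and it continues meromorphically in them [Sus23a, Thm. 1.3].

In the Coulomb gas formalism, each $x$-variable has charge $q_i=1$, each $y$-variable has charge $q_i=-1/\gamma$, and

$$
\alpha_i=q_i\alpha,\qquad \beta_i=q_i\beta,\qquad \gamma_{il}=q_iq_l\gamma. \tag{1.2}
$$

With these exponents, $I[F]$ is a meromorphic function of $(\alpha,\beta,\gamma)\in\mathbb C^2\times\mathbb C^\times$. The total charge and the exponent at infinity are

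$$
\nu=n-m/\gamma,\qquad \omega=-2-\alpha-\beta-2\gamma(\nu-1).
$$

Call $F$ *bisymmetric* if it is symmetric in the $x$'s and in the $y$'s. It is *DF-symmetric at $\gamma$* if, in addition,

$$
(\partial_{x_j}+\gamma\partial_{y_k})F=0\quad\text{on }\{x_j=y_k\},\quad\text{for all }j,k. \tag{1.3}
$$

This is the condition used in [Sus23a, §4.2]. Such functions form an algebra, which contains the sums $p[f]=\sum_iq_if(z_i)$. Set

$$
\operatorname{Sin}(\alpha)=(-\pi)^{-N}\prod_{j=1}^n\sin\pi\big(\alpha+(j-1)\gamma\big)\prod_{k=1}^m\sin\frac{\pi(k-1-\alpha)}{\gamma}.
$$

Sussman's theorem [Sus23a, Thm. 1.4] concerns a fixed $\gamma\ne0,1$ and a DF-symmetric Laurent polynomial $F$. It expresses $I[F]$ as $\operatorname{Sin}(\omega)/(\operatorname{Sin}(\alpha)\operatorname{Sin}(\beta))$ times an unspecified entire function of $(\alpha,\beta)$. A remark there says that the sines can be traded for suitably shifted gamma functions. In the numerator some such change is necessary, since Euler's beta integral vanishes on only half of the zeros of $\operatorname{Sin}(\omega)$. We will determine the gamma factors, identify the remaining factor, and let $\gamma$ vary.

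An *algebraic family* is an element of $\mathcal R[\gamma^{\pm1}]$ that is DF-symmetric at each $\gamma\in\mathbb C^\times$. A *holomorphic family* on an open set $U\subseteq\mathbb C^\times$ is a holomorphic map $U\to\mathcal E_K$ whose value at each $\gamma$ is DF-symmetric at $\gamma$.

A nonempty set $S$ of variables has *type* $(j,k)$ if it consists of $j$ of the $x$'s and $k$ of the $y$'s. Given a family $F$, let $\delta^0_{j,k}$ be any integer such that, for every $\gamma$, the Laurent expansion of $F$ in $z_S$ about $z_S=0$ has no terms of total degree below $\delta^0_{j,k}$. Define $\delta^1$ in the same way from $F(1-z)$. For an algebraic family, define $\delta^\infty$ from $F(1/z)$. To such a table $\delta$, attach

$$
G_\delta(\alpha)=\prod_{j=1}^n\Gamma\Big(1+\Big\lceil\frac{\delta_{j,0}}j\Big\rceil+\alpha+(j-1)\gamma\Big)\prod_{k=1}^m\Gamma\Big(1+\Big\lceil\frac{\delta_{0,k}}k\Big\rceil+\frac{k-1-\alpha}\gamma\Big)\prod_{j=1}^n\prod_{k=1}^m\big(\alpha+(j-1)\gamma-k+1\big)^{\eta_{j,k}},
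$$

where

$$
\eta_{j,k}=\mathbf 1\{\max(\delta_{j,0},\delta_{0,k})\le-jk\}-\mathbf 1\{\delta_{j,k}\le0\}.
$$

For $\delta=0$ we omit the subscript:

$$
G(\alpha)=\prod_{j=1}^n\Gamma\big(1-m+\alpha+(j-1)\gamma\big)\prod_{k=1}^m\Gamma\Big(1+\frac{k-1-\alpha}\gamma\Big). \tag{1.4}
$$

Finally, let $[j]_\gamma=\sum_{r=0}^{j-1}e^{2\pi\mathrm ir\gamma}$, let $[n]_\gamma!=\prod_{j=1}^n[j]_\gamma$, and put

$$
C(\gamma)=[n]_\gamma!\,[m]_{1/\gamma}!\prod_{j=1}^n\frac{\Gamma(j\gamma)}{\Gamma(\gamma)}\prod_{k=1}^m\frac{\Gamma(k/\gamma)}{\Gamma(1/\gamma)}\prod_{j=1}^n\prod_{k=1}^m\frac{\gamma^2}{k-j\gamma}.
$$

The only possible pole of $C$ in $\mathbb C^\times$ is $\gamma=1$, and every product $G_\delta\operatorname{Sin}$ is holomorphic (see §3.3).

**Theorem 1.1.** *For every algebraic family $F$ there is a polynomial $Q_F\in\mathbb C[\alpha,\beta,\gamma^{\pm1}]$ such that*

$$
I[F]=C(\gamma)\,G_{\delta^0}(\alpha)\,G_{\delta^1}(\beta)\,G_{\delta^\infty}(\omega)\operatorname{Sin}(\omega)\;Q_F(\alpha,\beta,\gamma). \tag{1.5}
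$$

*If $F=1$ and the tables are zero, then $Q_F=1$. The integral is unchanged if the $x$'s and $y$'s are listed in any other order in (1.1).*

For $m=0$, this is the factorization in [Sus23a, Thm. 1.2], with a polynomial in place of the entire function. (The shift $\bar d_j$ there should be formed from $\deg_{N-j+1}F$, as $F=x_1x_2$ shows.)

The description of the poles does not require $F$ to be rational.

**Theorem 1.2.** *For every holomorphic family $F:U\to\mathcal E_K$, the function*

$$
\frac{I[F]}{C(\gamma)\,G_{\delta^0}(\alpha)\,G_{\delta^1}(\beta)}
$$

*is holomorphic on $\mathbb C^2\times U$.*

In particular, $C(\gamma)G(\alpha)G(\beta)$ accounts for all the poles when $F$ is smooth on the closed cube. The case $F=1$ shows that this bound is optimal.

*Example.* Take $F=\prod_i\prod_a(1-w_az_i)^{\kappa_aq_i}$ with $w_a\notin[1,\infty)$. This gives the Coulomb gas integral with arbitrarily many further primary fields, the screening contours joining $0$ to $1$. By Theorem 1.2, it has no poles beyond those of the three-point integral $I[1]$.

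We can also compute the integrals. Let $P_\lambda$ be the Jack symmetric function with parameter $1/\gamma$. Write $P_\lambda[p+b]$ for its image when the $r$th power sum is replaced by $\sum_iq_iz_i^r+b$, and $P_\lambda[b]$ for its image when every power sum is replaced by $b$. The $P_\lambda[p]$ with $\lambda_{n+1}\le m$ are the *super-Jack polynomials*. They form a basis of the DF-symmetric polynomials whenever $\gamma\notin\mathbb Q_{\le0}$ [SV05, §5].

**Theorem 1.3.** *Let $\lambda,\mu$ be partitions with at most $\ell$ parts. Put $b=(1+\beta)/\gamma-1$ and $A=2\gamma-\omega$. Then*

$$
\begin{aligned}
\frac{I\big[P_\lambda[p]\,P_\mu[p+b]\big]}{I[1]}={}&P_\lambda[\nu]\,P_\mu[\nu+b]\prod_{i=1}^\ell\frac{(1+\alpha+(\nu-i)\gamma)_{\lambda_i}\,(A-(\nu+i+1)\gamma)_{\mu_i}}{(A-(\ell+i+1)\gamma)_{\lambda_i}\,(A-(\ell+i+1)\gamma)_{\mu_i}}\\
&\times\prod_{i,j=1}^\ell\frac{(A-(i+j+1)\gamma)_{\lambda_i+\mu_j}}{(A-(i+j)\gamma)_{\lambda_i+\mu_j}},
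\end{aligned} \tag{1.6}
$$

*where $(a)_r=a(a+1)\cdots(a+r-1)$.*

Sussman's insertions are DF-symmetric at a single coupling. At special couplings they need not be polynomials in the $p[f]$, so it is not obvious that they belong to families. Call $\gamma_0$ *resonant* if $\gamma_0=k/j$ for some $1\le j\le n$ and $1\le k\le m$.

**Theorem 1.4.** *Let $F_0\in\mathcal R$ be DF-symmetric at $\gamma_0\in\mathbb C^\times$. Suppose that $F_0$ is a polynomial or that $\gamma_0$ is not resonant. Then $F_0$ is the value at $\gamma_0$ of an algebraic family, which in the first case can be taken polynomial in $z$.*

Thus, at a nonresonant coupling, (1.5) applies to every DF-symmetric Laurent polynomial, with the tables of a family through it.

At a resonant coupling, the entire $(\alpha,\beta)$-plane lies in the singular set allowed by [Sus23a, Thm. 1.3], so the continuation constructed there does not in general define the integral. Formula (1.5) defines it for every DF-symmetric polynomial, provided $\gamma_0\ne1$. The choice of family does not matter, because a family vanishing at $\gamma_0$ is $\gamma-\gamma_0$ times another family. For nonrational insertions, and for insertions with poles at a resonant coupling, we treat only families.

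The proofs proceed as follows.

1. A complete intersection argument gives Theorem 1.4 (§2).
2. A sector decomposition gives a residue formula and a preliminary list of poles (§§3.1–3.3).
3. The Virasoro relations show that $I[F]/I[1]$ is rational, and they lead to the value of $I[1]$ (§§3.4–3.5).
4. The symmetry among $0,1,\infty$ removes the unwanted poles for rational $F$. The residue formula carries this over to smooth $F$ (§4).

### 1.1. Some comments on earlier work

The formula for $I[1]$ is due to Dotsenko and Fateev [DF85]. Sussman [Sus23b, §1] regards its derivation as not yet rigorous, and notes that no formula had been proposed for the integrals with insertions. We include a proof, which uses two incommensurable shifts in the manner of Teschner [Tes95].

For $m=0$, formula (1.6) is the integral of Alba, Fateev, Litvinov and Tarnopolsky [AFLT11], which contains those of Aomoto [Aom87] and Kadell [Kad97]. We use that case as an input. The recent generalized Kadell formula of [CWZ26] likewise concerns one kind of screening charge. Super-Jack polynomials occur in other integrals in [DL11] and [AHL19].

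It is known for matrix models that the Virasoro constraints with two kinds of eigenvalues have the same form as those with one kind; see [CLZ21, App. B]. That observation underlies §3.4. Playing the three punctures against each other is Sussman's method, which builds on [DF85] and [Aom87]. The sectors in §3.1 are Hepp's [Hep66].

The DF-symmetric polynomials are the algebra $\Lambda_{n,m,\gamma}$ of Sergeev and Veselov [SV04, SV05], who describe it for $\gamma\notin\mathbb Q_{\le0}$. Proposition 2.1 covers the remaining couplings as well. Its use of the graded dual is modeled on [FS93].

## 2. DF-symmetric functions

### 2.1. Polynomials

**Proposition 2.1.** *The dimension of the space of homogeneous DF-symmetric polynomials of degree $d$ is independent of $\gamma\in\mathbb C$.*

*Proof.* Work in $\mathbb C[X_0,\dots,X_d,Y_0,\dots,Y_d]$, graded by the degree in $X$, the degree in $Y$, and the sum of the subscripts. Let $X_{a_1}\cdots X_{a_n}Y_{b_1}\cdots Y_{b_m}$ act on bisymmetric polynomials by extracting the coefficient of $x^ay^b$. This identifies the component of multidegree $(n,m,d)$ with the dual of the bisymmetric polynomials of degree $d$. Condition (1.3) says exactly that $F$ is annihilated by the $(n,m,d)$-component of the ideal generated by

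$$
r_s=\sum_{a+b=s}(a+\gamma b)X_aY_b,\qquad s=1,\dots,d.
$$

It is enough to show that the common zero set of the $r_s$ has codimension $d$. They then form a regular sequence, and the multigraded Hilbert series of the quotient depends only on their multidegrees.

Stratify by the least $a$ with $X_a\ne0$ and the least $b$ with $Y_b\ne0$, using the value $d+1$ if there is none. The stratum $(a,b)$ has codimension $a+b$, so we may assume $a+b<d$.

If the zero set meets this stratum, then $a+\gamma b=0$. This is trivial when $a=b=0$, and otherwise it follows from $r_{a+b}=(a+\gamma b)X_aY_b$. For $a+b<s\le d$, the coefficient of $X_{s-b}$ in $r_s$ is therefore $(s-a-b)Y_b\ne0$. So $r_s=0$ expresses $X_{s-b}$ in terms of the earlier $X$'s and the $Y$'s. These are $d-a-b$ independent conditions on the stratum, and the total codimension is $d$. ∎

### 2.2. Rational functions

Let $\mathcal R_1=\mathbb C[t,t^{-1},(1-t)^{-1}]$. It has the basis $1,\ t^r,\ t^{-r},\ (1-t)^{-r}$, where $r\ge1$.

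**Proposition 2.2.** *Let $\gamma\ne0$ be nonresonant. Let $B\subseteq\mathcal R$ be the algebra generated by the DF-symmetric polynomials and the $p[f]$, $f\in\mathcal R_1$. Then $B$ contains every DF-symmetric element of $\mathcal R$.*

*Proof.* No nonempty set of variables has total charge zero. Hence the measure with mass $q_i$ at each $z_i$ has support exactly $\{z_1,\dots,z_N\}$. The Vandermonde determinant now gives two facts:

- The only common zero of $p[t],\dots,p[t^N]$ is $z=0$.
- The map $\varpi=(p[t],\dots,p[t^{2N}])$ determines the set $\{z_1,\dots,z_N\}$.

By the first fact and homogeneity, $\mathbb C[z]$ is finite over $\mathbb C[p[t],\dots,p[t^N]]$. Applying this also to the variables $1/z_i$ and $1/(1-z_i)$, we see that $\mathcal R$ is integral over $B$.

Let $D=\{\prod_iz_i(1-z_i)=0\}$. Since $\varpi$ is finite, $\varpi(D)$ is Zariski closed, and by the second fact $\varpi^{-1}(\varpi(D))=D$. So there are DF-symmetric polynomials $g_1,\dots,g_r$ whose common zero set is $D$. Each is divisible by $\prod_iz_i(1-z_i)$.

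Given a DF-symmetric $F\in\mathcal R$, choose $K$ so that every $g_s^KF$ is a polynomial, and hence lies in $B$. The $g_s^K$ generate the unit ideal of $\mathcal R$. By lying over, they generate the unit ideal of $B$. Writing $1=\sum h_sg_s^K$ with $h_s\in B$, we get $F=\sum h_s\,(g_s^KF)\in B$. ∎

*Proof of Theorem 1.4.* In each degree, (1.3) is a linear system over $\mathbb C[\gamma]$. By Proposition 2.1 its rank is constant. The Smith normal form then shows that every solution at $\gamma_0$ is the value of a solution over $\mathbb C[\gamma]$. This settles the polynomial case. The other case follows from Proposition 2.2, since each $p[f]$ is an algebraic family. ∎

**Proposition 2.3.** *Every algebraic family is a polynomial in the $p[f]$, $f\in\mathcal R_1$, with coefficients in $\mathbb C(\gamma)$.*

*Proof.* For $\gamma\notin\mathbb Q_{\le0}$, the $p[t^r]$ generate the DF-symmetric polynomials [SV04], [SV05, §5]. By Proposition 2.2, the value of $F$ at each irrational $\gamma$ lies in the span of finitely many monomials in the $p[f]$, with $f$ in our basis. There are only countably many finite sets of monomials, so one set serves for infinitely many $\gamma$. A linear system over $\mathbb C(\gamma)$ that is solvable at infinitely many values of $\gamma$ is solvable over $\mathbb C(\gamma)$. ∎

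## 3. Meromorphic continuation

### 3.1. Some generalities

In this subsection and the next, the exponents in (1.1) are independent. For a nonempty $S\subseteq\{1,\dots,N\}$, let

$$
\sigma_S=|S|+\sum_{i\in S}\alpha_i+2\sum_{i<l,\ i,l\in S}\gamma_{il},
$$

and define $\tau_S$ likewise with $\beta_i$ in place of $\alpha_i$.

We use the following result [Sus23a, Thm. 1.3 and Prop. 3.4]. If $F\in\mathcal E_K$ has order at least $\delta^0_S$ at $z_S=0$ and at least $\delta^1_S$ at $z_S=1$, then

$$
I[F]=\sum_{\mathfrak a,\mathfrak b}E_{\mathfrak a,\mathfrak b}\prod_{S\in\mathfrak a}\Gamma(\sigma_S+\delta^0_S)\prod_{T\in\mathfrak b}\Gamma(\tau_T+\delta^1_T). \tag{3.1}
$$

Here $\mathfrak a$ and $\mathfrak b$ run over chains of nonempty sets under inclusion, and the $E_{\mathfrak a,\mathfrak b}$ are entire.

In particular, the map

$$
F\longmapsto I[F]\Big/\prod_S\Gamma(\sigma_S-K|S|)\,\Gamma(\tau_S-K|S|)
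$$

sends $\mathcal E_K$ to the entire functions. Its graph is closed, as one sees in the region of convergence, so it is continuous. This justifies passing to limits in $F$, and it shows that $I[F]$ is meromorphic for a holomorphic family.

For $F\in\mathcal R$ we need an explicit form of (3.1). Choose $0\le\epsilon_1<\dots<\epsilon_N\le1$ and put

$$
z_i=t_i+\mathrm i\epsilon_i\min(t_i,1-t_i),\qquad 0<t_i<1. \tag{3.2}
$$

Use principal branches for $z_i$ and $1-z_i$, and take $\arg(z_l-z_i)\in(-\pi/2,3\pi/2)$ for $i<l$. When the exponents have large real part, Stokes' theorem shows that $I[F]$ equals the integral over these contours.

Divide the $t$-cube into sectors, as follows. Specify which $t_i$ are below $1/2$, and order those by distance from $0$ and the others by distance from $1$. The initial segments of the two orderings form chains $\mathfrak a$ and $\mathfrak b$, and the members of $\mathfrak a$ are disjoint from those of $\mathfrak b$. Parametrize the sector by $u\in[0,1]^N$, setting

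$$
t_i=\tfrac12\prod_{S\in\mathfrak a,\ S\ni i}u_S\qquad\text{or}\qquad 1-t_i=\tfrac12\prod_{T\in\mathfrak b,\ T\ni i}u_T .
$$

Because the $\epsilon_i$ are distinct, each of $z_i$, $1-z_i$ and $z_l-z_i$ is a monomial in $u$ times a polynomial with no zero on $[0,1]^N$. Counting powers gives

$$
FW\,dz=\phi(u)\prod_{S\in\mathfrak a}u_S^{\sigma_S+\delta^0_S-1}\prod_{T\in\mathfrak b}u_T^{\tau_T+\delta^1_T-1}\,du, \tag{3.3}
$$

with $\phi$ analytic on the closed cube and entire in the exponents. Hence the contour integral converges absolutely, and equals $I[F]$, whenever all $\sigma_S+\delta_S^0$ and $\tau_S+\delta^1_S$ have positive real part. Taylor expansion of $\phi$ recovers (3.1).

### 3.2. Residues

Fix $S$ and $d\in\mathbb Z$. Let $\operatorname{Res}_{S,d}I[F]$ be the restriction of $(\sigma_S+d)I[F]$ to the hyperplane $\sigma_S=-d$. For a Laurent polynomial $g(z_S)$ that is homogeneous of degree $d$, let $\Pi_S[g]$ be the same residue for the integral (1.1) in the variables $z_S$ alone.

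Let $I'$ be the integral (1.1) in the remaining variables, with $\alpha_l$ replaced by $\alpha_l+2\sum_{i\in S}\gamma_{il}$, where $\gamma_{li}=\gamma_{il}$. Its linear forms are $\sigma'_T=\sigma_{S\cup T}-\sigma_S$ and $\tau'_T=\tau_T$. Finally, put

$$
V_S=\prod_{i\in S}\Big[(1-z_i)^{\beta_i}\prod_{l\notin S}(1-z_i/z_l)^{2\gamma_{il}}\Big],\qquad c_S=\exp\Big(2\pi\mathrm i\sum_{i\in S,\ l\notin S,\ l<i}\gamma_{li}\Big).
$$

**Proposition 3.1.** *Let $F\in\mathcal E_K$. Write the degree $d$ part of the Laurent expansion of $FV_S$ in $z_S$ as a finite sum $\sum_ag_a(z_S)h_a(z_{S^c})$, with each $g_a$ homogeneous of degree $d$. Then, as meromorphic functions on the hyperplane,*

$$
\operatorname{Res}_{S,d}I[F]=c_S\sum_a\Pi_S[g_a]\,I'[h_a]. \tag{3.4}
$$

*Proof.* By bilinearity we may take the $g_a$ to be monomials. Both sides are continuous in $F$, so we may assume $F\in\mathcal R$.

It suffices to work on a nonempty open subset of the hyperplane. We choose one on which all $\tau_T$, and all $\sigma_T$ with $T\ne S$, have real part as large as we please. To see that one exists, put $\gamma_{il}=-M$ and $1+\alpha_i=(|S|-1)M-d/|S|$ for $i,l\in S$. Then

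$$
\sigma_T=|T|\big((|S|-|T|)M-d/|S|\big)\qquad\text{for }T\subseteq S.
$$

Take $M$ large, and then take the remaining $\alpha_l$ and all the $\beta_i$ large.

On this set, the only singular integration in (3.3) is the one in $u_S$, in the sectors with $S\in\mathfrak a$. The residue is found by taking the coefficient of $du_S/u_S$ and integrating over the other coordinates.

Write $t_S=\rho\theta$ with $\max_i\theta_i=1$. The other coordinates, and the ratio $u_S/\rho$, depend only on $(\theta,t_{S^c})$. So we may take the coefficient of $d\rho/\rho$ instead. The faces $u_S=0$ of these sectors tile $\{\max\theta_i=1\}\times[0,1]^{S^c}$.

For small $\rho$, our choice of branches gives $W=c_SW_S\,V_S\,W'$. Here $W'$ is the weight of $I'$, and

$$
W_S=\prod_{i\in S}z_i^{\alpha_i}\prod_{i<l,\ i,l\in S}(z_l-z_i)^{2\gamma_{il}}.
$$

The form $W_S\,dz_S$ is homogeneous of degree $\sigma_S=-d$. Therefore only the degree $d$ part of $FV_S$ contributes, and each term $g_ah_a$ gives the product of an integral over $\theta$ with $I'[h_a]$. The same computation without the variables $z_{S^c}$ identifies the integral over $\theta$ as $\Pi_S[g_a]$. ∎

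### 3.3. Specialization to the Coulomb gas exponents

Now impose (1.2). Both charges satisfy

$$
1-\gamma q_i^2=(1-\gamma)q_i. \tag{3.5}
$$

It follows that, for $S$ of type $(j,k)$,

$$
\sigma_S=q_S(1+\alpha-\gamma+\gamma q_S),\qquad q_S=j-k/\gamma.
$$

Thus $\{\sigma_S=-d\}$ consists of the graph

$$
\alpha=a_{j,k,d}(\gamma):=k-1-(j-1)\gamma-\frac{d\gamma}{j\gamma-k},
$$

together with the plane $\gamma=k/j$ when $d=0$ and $j,k\ge1$.

Call $(j,k,d)$ *spurious* if the function $a_{j,k,d}$ does not lie in $\mathbb Z+\mathbb Z\gamma$. This happens in three cases, and in each of them the function determines the triple:

- If $j,k\ge1$ and $d\ne0$, the function has a pole at $k/j$ and slope $1-j$ at infinity.
- If $k=0$ and $j\nmid d$, it is $-1-d/j-(j-1)\gamma$, whose constant term is not an integer.
- If $j=0$ and $k\nmid d$, it is $k-1+(1+d/k)\gamma$, whose slope is not an integer.

For a spurious triple, we also call the graphs $\alpha=a_{j,k,d}(\gamma)$ and $\beta=a_{j,k,d}(\gamma)$ spurious.

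**Proposition 3.2.** *For a holomorphic family $F$, the only poles of $I[F]/\big(C(\gamma)G_{\delta^0}(\alpha)G_{\delta^1}(\beta)\big)$ lie along spurious graphs, and they are at most simple.*

*Proof.* Only bisymmetry will be used. Expanding the family in powers of $\gamma-\gamma_0$ and using continuity, we may therefore assume that $F$ is bisymmetric and independent of $\gamma$. We go through the possible polar hypersurfaces. Those involving $\beta$ are treated like those involving $\alpha$.

*Spurious graphs.* Only sets of one type are singular along such a graph, and a chain contains at most one of them. By (3.1), the pole is at most simple.

*The planes $L_{j,k}=\{\alpha+(j-1)\gamma=k-1\}$, $j,k\in\mathbb Z$.* Along $L_{j,k}$, the factor $\Gamma(\sigma_S+\delta^0_S)$ is singular in exactly the following cases:

1. $S$ has type $(j,0)$, with $1\le j\le n$ and $\delta^0_{j,0}\le-jk$.
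2. $S$ has type $(0,k)$, with $1\le k\le m$ and $\delta^0_{0,k}\le-jk$.
3. $S$ has type $(j,k)$, with $1\le j\le n$, $1\le k\le m$ and $\delta^0_{j,k}\le0$.

No chain contains sets of both the first and the second kind. So the order of the pole is at most the number of cases that occur, less one if the first two both occur. This number is exactly the order of the pole of $G_{\delta^0}$ along $L_{j,k}$. It is nonnegative, so $G_{\delta^0}$ has no zeros. It is also at most the order of vanishing of $\operatorname{Sin}(\alpha)$, so $G_{\delta^0}\operatorname{Sin}$ is holomorphic.

*The planes $\gamma=\gamma_0$.* If $\gamma_0\notin\mathbb Q_{>0}$, then $I[F]$ has no pole along the plane. Also $C(\gamma_0)$ is finite and nonzero, because

$$
[j]_\gamma\frac{\Gamma(j\gamma)}{\Gamma(\gamma)}=e^{\pi\mathrm i(j-1)\gamma}\frac{\Gamma(1-\gamma)}{\Gamma(1-j\gamma)}.
$$

Now let $\gamma_0=k_0/j_0>0$ in lowest terms, and put $r=\min(\lfloor n/j_0\rfloor,\lfloor m/k_0\rfloor)$. By density we may assume $F\in\mathcal R$.

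For the moment, require only that the exponents be bisymmetric. Let $\gamma_+$ be the value of $\gamma_{il}$ on pairs of $x$'s, and $\gamma_-$ its value on pairs of $y$'s. In the region of convergence, sorting the variables and counting inversions gives

$$
I[F]=[n]_{\gamma_+}!\,[m]_{\gamma_-}!\;J[F],
$$

where $J$ is the integral over $x_1<\dots<x_n$, $y_1<\dots<y_m$. Deform $J$ as in (3.2), with $\epsilon_i=0$ for the $x$'s and $\epsilon_i=1$ for the $y$'s.

Formula (3.3) still holds in each sector, except that $\phi$ need not be smooth. The reason is that the polynomial factor of a difference of two like variables may now vanish. It vanishes only where all the $u$'s occurring in it equal $1$. Cut each $u$-interval at $1/2$. If $\Re\gamma_\pm>0$, then on each resulting box $\phi$ is continuous, and so are all its derivatives in the variables that range over $[0,1/2]$. Taylor expansion in those variables shows that $J[F]$ has the form (3.1), with coefficients holomorphic for $\Re\gamma_\pm>0$ and with the members of $\mathfrak a$ disjoint from those of $\mathfrak b$.

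Return to (1.2). A gamma factor is singular along $\gamma=\gamma_0$ only if the type of its set is a multiple of $(j_0,k_0)$, and then its pole is simple. Two chains as above contain at most $r$ such sets in total. So $J[F]$ has a pole of order at most $r$, while $C/([n]_\gamma!\,[m]_{1/\gamma}!)$ has a pole of order exactly $r$. ∎

If $j_0>1$, then $[n]_\gamma!$ vanishes at $\gamma_0$ to order $\lfloor n/j_0\rfloor\ge r$. The analogous statement holds for $[m]_{1/\gamma}!$ if $k_0>1$. Hence $C$ is holomorphic on $\mathbb C\setminus\{0,1\}$.

We will use (3.4) in the following way. Consider a point at which the $\sigma_S$ of one type equal $-d$, while no other $\sigma_T$ and no $\tau_T$ is an integer. By (3.1), near that point in the space of all exponents, $I[F]=h+\sum_Sh_S/(\sigma_S+d)$ with $h$ and the $h_S$ holomorphic. Under (1.2) these $\sigma_S$ have a common value $\sigma$, so at the point

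$$
(\sigma+d)\,I[F]=\sum_S\operatorname{Res}_{S,d}I[F]. \tag{3.6}
$$

Moreover, every factor on the right of (3.4) is holomorphic there.

### 3.4. The Virasoro relations

In this subsection and the next, the $x$'s and $y$'s may be listed in any order. For $v\in\mathcal R_1$ and $F\in\mathcal R$, put

$$
\mathcal L_vF=W^{-1}\sum_i\partial_{z_i}\big(v(z_i)FW\big).
$$

This lies in $\mathcal R$, because $(v(t)-v(t'))/(t-t')\in\mathcal R_1\otimes\mathcal R_1$. Integration by parts gives $I[\mathcal L_vF]=0$ for independent exponents with large real part. By continuation, the identity holds for all exponents.

Under (1.2), identity (3.5) gives

$$
\mathcal L_v=\partial_v+p\Big[\Big(\frac\alpha t-\frac\beta{1-t}\Big)v\Big]+(1-\gamma)\,p[v']+\gamma\,(p\otimes p)\Big[\frac{v(t)-v(t')}{t-t'}\Big], \tag{3.7}
$$

where $\partial_v$ is the derivation with $\partial_vp[f]=p[vf']$, and the other terms act by multiplication.

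The numbers $n$ and $m$ enter (3.7) only through $p[1]=\nu$. So (3.7) makes sense, for arbitrary $(\alpha,\beta,\gamma,\nu)$, on the free commutative algebra $\Lambda$ generated by the symbols $p[t^r]$, $p[t^{-r}]$ and $p[(1-t)^{-r}]$, $r\ge1$.

**Proposition 3.3.** *For each $\Phi\in\Lambda$ there is a rational function $\langle\Phi\rangle$ of $(\alpha,\beta,\gamma,\nu)$, with a denominator $\Delta$, such that:*

- *for each fixed $(\gamma,\nu)$, the polynomial $\Delta$ is not identically zero in $(\alpha,\beta)$;*
- *wherever $\Delta\ne0$, every linear functional $\psi$ on $\Lambda$ that annihilates the images of all the $\mathcal L_v$ satisfies $\psi(\Phi)=\langle\Phi\rangle\psi(1)$.*

*In particular, $I[\Phi]=\langle\Phi\rangle I[1]$ with $\nu=n-m/\gamma$.*

*Proof.* Give weight $r$ to the three generators with index $r$. To each generator $p[f]$, associate a function $v_f$ as follows.

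| $f$ | $v_f$ | $(\alpha/t-\beta/(1-t))\,v_f$ |
|---|---|---|
| $t^r$ | $t^r(t-1)$ | $(\alpha+\beta)t^r-\alpha t^{r-1}$ |
| $t^{-r}$ | $t^{1-r}(1-t)$ | $\alpha t^{-r}-(\alpha+\beta)t^{1-r}$ |
| $(1-t)^{-r}$ | $-t(1-t)^{1-r}$ | $\beta(1-t)^{-r}-(\alpha+\beta)(1-t)^{1-r}$ |

The weight of $p[g]$ is at most the largest order of a pole of $g$ on the Riemann sphere. The divided difference of $t^a$ or $(1-t)^a$ contributes weight at most $|a-1|$. Hence $\mathcal L_{v_f}$ raises weight by at most $r$.

Let $D$ bound the weight of $\Phi$. For each nonconstant monomial $M$ of weight at most $D$, choose a factorization $M=p[f]M'$. The equations $\psi(\mathcal L_{v_f}M')=0$ form a square linear system for the numbers $\psi(M)$, with right-hand side proportional to $\psi(1)$.

The entries of its matrix are polynomials that are affine in $(\alpha,\beta)$. By the table, the part linear in $(\alpha,\beta)$ is triangular with respect to weight, and its diagonal entries are $\alpha+\beta$, $\alpha$ or $\beta$. So the determinant $\Delta$ has leading form $\alpha^a\beta^b(\alpha+\beta)^c$ in $(\alpha,\beta)$. Cramer's rule defines $\langle\Phi\rangle$.

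For the last assertion, take $\psi=I$ on the dense set where no $\sigma_S$ or $\tau_S$ is an integer. ∎

*Proof of Theorem 1.3.* For $m=0$, the ratio $I[\Phi]/I[1]$ is the average of $\Phi$ against the Selberg density $\prod_ix_i^\alpha(1-x_i)^\beta\prod_{i<l}|x_i-x_l|^{2\gamma}$. In that case (1.6), with $\nu=n$, is the AFLT integral [AFLT11]. In exactly this form it is the rank one case of [ARW21, Thm. 1.2], with $\alpha$ and $\beta$ shifted by $1$.

Thus $\langle P_\lambda[p]P_\mu[p+b]\rangle$ agrees with the right side of (1.6) at every positive integer $\nu$. Both are rational in $\nu$, so they agree identically. Now set $\nu=n-m/\gamma$ and apply Proposition 3.3. That $I[1]\not\equiv0$ is part of the next proposition. ∎

### 3.5. The case $F=1$

**Proposition 3.4** (cf. [DF85]). *For every ordering of the variables,*

$$
I[1]=C(\gamma)\,G(\alpha)\,G(\beta)\,G(\omega)\operatorname{Sin}(\omega).
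$$

*Proof.* Let $\kappa_{n,m}=I[1]/\big(G(\alpha)G(\beta)G(\omega)\operatorname{Sin}(\omega)\big)$. We first show that it depends only on $\gamma$.

Define $e_r\in\Lambda$ by

$$
\sum_r(-\xi)^re_r=\exp\Big(-\sum_{r\ge1}\frac{\xi^r}rp[t^r]\Big)=\prod_i(1-\xi z_i)^{q_i}.
$$

For $m=0$ these are the elementary symmetric polynomials, and Aomoto's formula [Aom87] states that

$$
\langle e_r\rangle=\binom\nu r\prod_{i=1}^r\frac{1+\alpha+(\nu-i)\gamma}{2+\alpha+\beta+(2\nu-i-1)\gamma}.
$$

As above, this extends from positive integers to all $\nu$.

Take $\gamma<0$ and take $\alpha,\beta$ real and large. All charges are then positive, so the integral over (3.2) converges absolutely. On those contours $|z_i|\le1$. Put $w_\alpha=-(1+\alpha)/\gamma$, $w_\beta=-(1+\beta)/\gamma$ and $c=\omega/\gamma$, all of which are positive. For $0<\xi<1$, termwise integration gives

$$
I\Big[\prod_i(1-\xi z_i)^{q_i}\Big]=I[1]\;{}_2F_1(-\nu,\,1+w_\alpha-\nu;\,c;\,\xi).
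$$

Let $\xi\to1$. Dominated convergence and Gauss's summation formula give

$$
I[1](\alpha,\beta+1)=I[1](\alpha,\beta)\,\frac{\Gamma(1+w_\beta)\,\Gamma(c)}{\Gamma(1+w_\beta-\nu)\,\Gamma(c+\nu)}.
$$

On the other hand, (1.4) and the reflection formula give

$$
\frac{G(\beta+1)}{G(\beta)}=(-\gamma)^n\frac{\Gamma(1+w_\beta)}{\Gamma(1+w_\beta-\nu)},\qquad \frac{G(\omega-1)\operatorname{Sin}(\omega-1)}{G(\omega)\operatorname{Sin}(\omega)}=(-\gamma)^{-n}\frac{\Gamma(c)}{\Gamma(c+\nu)}.
$$

So $\kappa_{n,m}$ has period $1$ in $\beta$.

Exchanging the names of the $x$'s and $y$'s replaces $(n,m,\alpha,\beta,\omega,\gamma)$ by $(m,n,-\alpha/\gamma,-\beta/\gamma,-\omega/\gamma,1/\gamma)$. This preserves $\operatorname{Sin}$ and multiplies $G$ by $(-\gamma)^{nm}$. Hence $\kappa_{n,m}$ also has period $\gamma$ in $\beta$. A meromorphic function with two incommensurable real periods is constant. So $\partial_\beta\kappa_{n,m}=0$ for all irrational $\gamma<0$, and therefore identically. The substitution $z\mapsto1-z$ exchanges $\alpha$ and $\beta$ and reverses the ordering, so $\partial_\alpha\kappa_{n,m}=0$ as well.

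To find the constant, let $n\ge1$ and take residues at $\alpha=-1$. We indicate the number of $x$'s by a subscript. The only singular sets are the single $x$-variables. For these, $\Pi_S[1]=1$. The phases $c_S$ add up to $[n]_\gamma$, because $\gamma_{il}=-1$ for unlike variables. By (3.4), (3.6) and induction, which makes $I_{n-1}[1]$ independent of the ordering,

$$
\operatorname*{Res}_{\alpha=-1}I_n[1]=[n]_\gamma\,I_{n-1}[1](2\gamma-1,\beta,\gamma).
$$

The value of $\omega$ is the same on both sides. With $\zeta=1-m+\beta+(n-1)\gamma$, we have

$$
\frac{G_n(\beta)\,G_n(\omega)\operatorname{Sin}_n(\omega)}{G_{n-1}(\beta)\,G_{n-1}(\omega)\operatorname{Sin}_{n-1}(\omega)}=\Gamma(\zeta)\Gamma(1-\zeta)\frac{(-1)^m\sin\pi\zeta}\pi=(-1)^m,
$$

and

$$
\frac{G_{n-1}(2\gamma-1)}{\operatorname{Res}_{\alpha=-1}G_n(\alpha)}=\gamma^{2m}\,\frac{\Gamma(n\gamma-m)}{\Gamma(\gamma)}.
$$

Therefore

$$
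\kappa_{n,m}=\kappa_{n-1,m}\,[n]_\gamma\frac{\Gamma(n\gamma)}{\Gamma(\gamma)}\prod_{k=1}^m\frac{\gamma^2}{k-n\gamma}.
$$

Starting from $\kappa_{0,0}=1$, this determines $\kappa_{n,0}$. The exchange of $x$'s and $y$'s then gives $\kappa_{0,m}$, and the recursion gives $\kappa_{n,m}=C$. ∎

## 4. Removing singularities

### 4.1. The rational case

Let $F$ be an algebraic family. By Propositions 2.3 and 3.3, the ratio $\rho_F=I[F]/I[1]$ is a rational function of $(\alpha,\beta,\gamma)$. Neither it nor $I[1]$ depends on the ordering of the variables. Write $F^*(z)=F(1/z)$ and $F^\dagger(z)=F(1-z)$. Both are algebraic families.

**Proposition 4.1.** *We have $\rho_F(\alpha,\beta,\gamma)=\rho_{F^*}(\omega,\beta,\gamma)=\rho_{F^\dagger}(\beta,\alpha,\gamma)$.*

*Proof.* Under $z\mapsto1/z$, the form $W\,dz$ becomes a locally constant multiple of a form of the same kind. The exponents of $1-z_i$ and $z_l-z_i$ are unchanged. By (3.5), the new exponent of $z_i$ is

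$$
-2-q_i(\alpha+\beta)-2\gamma q_i(\nu-q_i)=q_i\omega.
$$

Now $(\mathcal L_vF)\,W\,dz$ is the Lie derivative of $FW\,dz$ along $\sum_iv(z_i)\partial_{z_i}$, and inversion preserves this class of vector fields. So the functional $\Phi\mapsto I[\Phi^*](\omega,\beta,\gamma)$ annihilates the images of the operators $\mathcal L_v$ formed with $(\alpha,\beta,\gamma)$. Proposition 3.3 gives the first identity. The second is proved in the same way. ∎

*Proof of Theorem 1.1.* Let $(j,k,d)$ be spurious, and consider the hypersurface $\omega=a_{j,k,d}(\gamma)$. By §3.3, $I[F]$ has no pole along it. By Proposition 3.4, $I[1]$ does not vanish along it. So $\rho_F$ has no pole there.

This holds for every algebraic family. By Proposition 4.1, $\rho_F$ then has no pole along $\alpha=a_{j,k,d}(\gamma)$ or $\beta=a_{j,k,d}(\gamma)$. Since $I[1]$ has none either, $I[F]$ has no pole along any spurious graph.

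Define $Q_F$ by (1.5), that is,

$$
Q_F=\rho_F\cdot\frac{G(\alpha)\,G(\beta)\,G(\omega)}{G_{\delta^0}(\alpha)\,G_{\delta^1}(\beta)\,G_{\delta^\infty}(\omega)}. \tag{4.1}
$$

Each ratio $G/G_\delta$ is rational, so $Q_F$ is rational. By Proposition 3.2 and the previous paragraph, $Q_F\,G_{\delta^\infty}(\omega)\operatorname{Sin}(\omega)$ is holomorphic. Hence every polar hypersurface of $Q_F$ in $\mathbb C^2\times\mathbb C^\times$ has the form $\omega=a+b\gamma$ with $a,b\in\mathbb Z$.

The family $F^*$ has the tables $(\delta^\infty,\delta^1,\delta^0)$. So (4.1) and Proposition 4.1 give $Q_F(\alpha,\beta,\gamma)=Q_{F^*}(\omega,\beta,\gamma)$. It follows that every polar hypersurface of $Q_F$ also has the form $\alpha=a+b\gamma$.

No hypersurface has both forms. Thus $Q_F$ is regular on $\mathbb C^2\times\mathbb C^\times$, which means that $Q_F\in\mathbb C[\alpha,\beta,\gamma^{\pm1}]$. The statement about $F=1$ is Proposition 3.4. ∎

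### 4.2. The smooth case

*Proof of Theorem 1.2.* By Proposition 3.2, it remains to show that the residue of $I[F]$ along each spurious graph vanishes. We treat $\alpha=a_{j,k,d}(\gamma)$, for an arbitrary ordering of the variables. The graphs in $\beta$ then follow by the substitution $z\mapsto1-z$.

It suffices to consider the points $(\alpha_0,\beta_0,\gamma_0)$ of the graph at which $\gamma_0$ is transcendental and no $\tau_T$ is an integer, since these are dense. Distinct functions $a_{j',k',d'}\in\mathbb Q(\gamma)$ take distinct values at $\gamma_0$. So $\sigma_S$ is an integer only for $S$ of type $(j,k)$, and (3.6) applies.

Fix such an $S$. Under (1.2),

$$
V_S=\exp\sum_{i\in S}q_if(z_i),\qquad f(t)=\beta\log(1-t)+2\gamma\sum_{l\notin S}q_l\log(1-t/z_l).
$$

Thus $V_S$ is DF-symmetric in the variables $z_S$. So is the Laurent expansion of $F$, and so is each homogeneous part of their product. In Proposition 3.1 we may therefore take the $g_a$ to be a basis of the finite-dimensional space of Laurent polynomials in $z_S$ that are homogeneous of degree $d$, have all exponents at least $-K$, and are DF-symmetric at $\gamma_0$.

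That space is cut out by linear equations over $\mathbb Z[\gamma]$. Since $\gamma_0$ is transcendental, we can choose each $g_a$ to be the value at $\gamma_0$ of an algebraic family. Apply Theorem 1.1 with $(j,k)$ in place of $(n,m)$. The integral of this family has no pole along $\alpha=a_{j,k,d}(\gamma)$, so $\Pi_S[g_a]=0$ at our point. By (3.4) and (3.6), the residue of $I[F]$ vanishes. ∎

### 4.3. Sharpness

By Proposition 3.4, every pole of $C(\gamma)G(\alpha)G(\beta)$ occurs for $F=1$. For Laurent polynomials of unrestricted order, the whole divisor of $\operatorname{Sin}(\alpha)$ is needed.

**Proposition 4.2.** *Suppose that $\operatorname{Sin}(\alpha)$ vanishes to order $r\ge1$ along $L_{j,k}$. Then there is an algebraic family of Laurent polynomials whose integral has a pole of order $r$ along $L_{j,k}$.*

*Proof.* By (1.4), the order of the pole of $I[1]$ is $r-1$ if $j,k\ge1$, and $r$ otherwise. So assume $j,k\ge1$. Since $r\ge1$, we have $j\le n$ or $k\le m$.

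Let $\lambda$ be the rectangle with $j$ rows and $k$ columns, and let $F=P_\lambda[p]^*$. This becomes an algebraic family after its denominator in $\gamma$ is cleared. Theorem 1.3 with $\mu=\varnothing$, together with Proposition 4.1, gives

$$
\rho_F=P_\lambda[\nu]\prod_{(a,b)\in\lambda}\frac{\omega+b+(\nu-a)\gamma}{b-1-\alpha-(a-1)\gamma}.
$$

By [Mac95, VI.10], $P_\lambda[\nu]$ is a nonzero element of $\mathbb Q(\gamma)$ times $\prod_{(a,b)\in\lambda}\big(\nu-a+1+(b-1)/\gamma\big)$. This is not identically zero, because $(n+1,m+1)\notin\lambda$. So $\rho_F$ supplies the missing pole. ∎

## Appendix A. The $N=2$ case

This appendix is only an illustration. For $n=m=1$ we have $\omega=-\alpha-\beta$, and

$$
I[1]=\frac{\gamma^2}{\gamma-1}\cdot\frac{\Gamma(\alpha)\,\Gamma(\beta)\,\Gamma(1-\alpha/\gamma)\,\Gamma(1-\beta/\gamma)}{\Gamma(1+\alpha+\beta)\,\Gamma(-(\alpha+\beta)/\gamma)},\qquad \frac{I[x-y/\gamma]}{I[1]}=\frac{\gamma-1}\gamma\cdot\frac\alpha{\alpha+\beta}.
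$$

At $(\alpha,\beta,\gamma)=(1,1,-1)$, the first formula gives $-1/4$. To check this, let $f(x)=x(1-x)$ on $[0,1]$ and $f=0$ elsewhere. Then

$$
I[1]=-\frac12\iint_{\mathbb R^2}\frac{(f(x)-f(y))^2}{(x-y)^2}\,dx\,dy=-\frac12\Big(\frac16+\frac13\Big)=-\frac14.
$$

The cancellation in §4.2 can also be seen directly. The spurious graphs in $\alpha$ are $\alpha/\gamma=d/(1-\gamma)$, $d\ne0$. For $g$ homogeneous of degree $d$, the residue is a multiple of the continued integral

$$
\int_0^\infty\theta^{-\alpha/\gamma}g(1,\theta)\,(\theta-1+\mathrm i0)^{-2}\,d\theta.
$$

A keyhole contour shows that this is a multiple of $(\partial_yg-(\alpha/\gamma)g)(1,1)$. If $g$ is DF-symmetric, then (1.3) and Euler's identity give $(1-\gamma)\,\partial_yg(1,1)=d\cdot g(1,1)$. So the residue is zero.
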